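\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=0.4ex,itemsep=0ex,parsep=0.25ex}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\utw}{utw}
\DeclareMathOperator{\tpw}{tpw}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\textbf{The Underlying Treewidth\\ of Every Minor-Closed Class}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
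The underlying treewidth of a graph class is the least $c$ such that each graph $G$ in the class is isomorphic to a subgraph of $H\boxtimes K_m$, where $\tw(H)\leq c$ and $m$ is bounded by a function of $\tw(G)$. We determine the underlying treewidth of every minor-closed class, solving a problem of Campbell et al. It is at most $c$ exactly when the class omits a member of each of finitely many explicit families, one for each way of writing $c+2$ as an ordered sum of $1$s and $2$s. Moreover, the optimal $c$ is always attained with $m$ linear in $\tw(G)$. It follows that the clustered chromatic number of a minor-closed class of bounded treewidth equals its underlying treewidth plus~$1$. The linear bound fails for monotone classes, where we show that $m$ can be forced to grow arbitrarily fast. We also solve a second problem of Campbell et al.\ by showing that $K_{s,t}$-topological-minor-free graphs have underlying treewidth $s+2$ for $t\geq s\geq4$.
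\end{abstract}

\section{Introduction}\label{Intro}

A product structure theorem places the graphs of a given class inside strong products\footnote{The \defn{strong product} $A\boxtimes B$ has vertex-set $V(A)\times V(B)$, and two distinct vertices are adjacent if they are equal or adjacent in each coordinate. A graph is \defn{contained} in another if it is isomorphic to a subgraph of it.} of graphs that are easier to understand; the best-known example is for planar graphs~\cite{DJMMUW}. Campbell et al.~\cite{UTW} asked how far graphs of bounded treewidth can themselves be simplified in this way. They defined the \defn{underlying treewidth} $\utw(\GG)$ of a class $\GG$ as the least integer $c\geq0$ for which there is a \defn{treewidth-binding function} $f$: each $G\in\GG$ must be contained in $H\boxtimes K_{f(\tw(G))}$ for some graph $H$ with $\tw(H)\leq c$.

Campbell et al.\ proved that the underlying treewidth is $t-2$ for $K_t$-minor-free graphs, and is $s$ for $K_{s,t}$-minor-free graphs when $t\geq\max\{s,3\}$. Their binding functions are quadratic, and Illingworth, Scott and Wood~\cite{ISW} made them linear. For an arbitrary excluded minor $X$ of treedepth $h$, Dujmovi\'c et al.~\cite{Grid} showed that the underlying treewidth lies between $h-2$ and $2^{h+1}-4$. Recently, Deng, Liu and Wu~\cite{DLW} reduced the upper bound to $2h-3$ for connected $X$ with $h\geq2$, with a linear binding function. This is the best possible bound in terms of $h$. They also found the exact value when $X$ is the join of a complete graph with the closure of a complete $d$-ary tree, for $d\geq3$. The problem posed in~\cite{UTW}, of finding the value for any given minor-closed class, remained open. This paper solves it.

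\textbf{Minor-closed classes:}
A \defn{word} is a finite sequence of $1$s and $2$s. The \defn{weight} $\wt{w}$ of a word $w$ is the sum of its letters. For each positive integer $n$, define a graph $O_{w,n}$ as follows.
\begin{itemize}
\item If $w$ is empty, then $O_{w,n}$ has no vertices.
\item If $w=1u$, then $O_{w,n}$ consists of $n$ disjoint copies of $O_{u,n}$ and one dominant vertex.
\item If $w=2u$, then $O_{w,n}$ consists of a path with $n$ edges and, for each of these edges, $n$ new copies of $O_{u,n}$ complete to its two ends.
\end{itemize}
We prove that for every minor-closed class $\GG$,
\begin{equation}\label{Formula}
\utw(\GG)=\sup\{\wt{w}-1 : O_{w,n}\in\GG\text{ for all }n\},
\end{equation}
and that this value, when finite, is attained with a linear treewidth-binding function (Theorem~\ref{Characterisation}). All the upper bounds above follow, although with larger constants in the binding functions.

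\textbf{Clustered colouring:}
Up to the choice of parameters, the graphs $O_{w,n}$ are due to Norin, Scott, Seymour and Wood~\cite{NSSW}, who conjectured that they determine the clustered chromatic number of every minor-closed class. Campbell et al.\ suggested that this number might equal $\utw(\GG)+1$, and confirmed this when $\utw(\GG)\leq1$ using~\cite{DO96,NSSW}. By~\eqref{Formula} the two proposals are equivalent. We prove one inequality for all minor-closed classes, and equality for those of bounded treewidth (Corollary~\ref{Clustered}).

\textbf{Topological minors:}
Campbell et al.\ showed that $X$-topological-minor-free graphs have underlying treewidth at most $|V(X)|$, and asked for the exact value when $X=K_{s,t}$ and $t\geq s\geq4$. Hodor, La, Micek and Rambaud~\cite{HLMR} gave a bound in terms of the treedepth of $X$. We show that the answer for $K_{s,t}$ is $s+2$. For connected $X$ of treedepth $h$ we obtain the bound $2h-1$, which is best possible for $h\geq5$ (Theorem~\ref{TopoExact}). Here the binding functions are quadratic.

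\textbf{Monotone classes:}
One might hope that every monotone class attains its underlying treewidth with a linear, or at least polynomial, binding function. This is false. There are monotone classes of underlying treewidth~$3$ whose binding functions must grow faster than any prescribed function (Theorem~\ref{Wild}).

\section{Preliminaries}

\subsection{Basic Definitions}

Graphs are finite and simple. The null graph is allowed only as a starting point for constructions, and graph classes are non-empty. A class is \defn{monotone} if it is closed under subgraphs. Write $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and $[n]=\{1,\dots,n\}$. As in~\cite{UTW}, $nG$ denotes $n$ disjoint copies of $G$, and $\widehat G$ denotes $G$ plus a dominant vertex. The \defn{join} $G_1\oplus G_2$ is the disjoint union of $G_1$ and $G_2$ together with all edges between them.

The word consisting of $h$ copies of the letter $a$ is written $a^h$. Thus $O_{1^h,n}$ is the closure of the complete $n$-ary tree with $h$ levels. A connected graph has \defn{treedepth} at most $h$ if it is contained in $O_{1^h,n}$ for some $n$.

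We identify induced subgraphs with their vertex-sets. A set of vertices is \defn{connected} if it is non-empty and induces a connected subgraph. Two sets are \defn{adjacent} if they are disjoint and some edge joins them. The set of vertices outside $S$ with a neighbour in $S$ is $N_G(S)$. A \defn{model} of a graph $X$ consists of disjoint connected \defn{branch sets}, one for each vertex of $X$, such that adjacent vertices have adjacent branch sets. So $X$ is a minor of $G$ exactly when $G$ contains a model of $X$. If $G$ contains a subdivision of $X$, then $X$ is a \defn{topological minor} of $G$.

We use two elementary facts.
\begin{enumerate}[(F1)]
\item Any non-empty family of disjoint connected subsets of a connected set $C$ can be enlarged, one vertex at a time, to a partition of $C$ into the same number of connected sets.
\item For each $n\in\NN$ there is $\lambda(n)\in\NN$ such that every connected graph with at least $\lambda(n)$ vertices has a vertex of degree at least $n$ or a path on $2n+2$ vertices.
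\end{enumerate}

\subsection{Tree-Decompositions}

A \defn{tree-decomposition} of $G$ assigns a \defn{bag} $W_x\subseteq V(G)$ to each node $x$ of a tree, so that each edge of $G$ lies within a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \defn{treewidth} $\tw(G)$ is the least possible size of a largest bag, minus~$1$. Treewidth does not increase under taking minors. Gluing graphs of treewidth at most $c$ along a clique gives a graph of treewidth at most $c$.

The next lemma is due to Dujmovi\'c et al.~\cite[Lemmas~6--8]{Grid}, and is also used in~\cite{DLW}. We derive the form that we need.

\begin{lem}\label{Hitting}
Let $\WW$ be a tree-decomposition of a graph $G$, let $C\subseteq V(G)$ be connected, and let $q\in\NN$. Let $\FF$ be a family of connected subsets of $C$ that has no $q$ pairwise disjoint members. Then some non-empty set $P\subseteq C$, covered by at most $2q$ bags of $\WW$, meets every member of $\FF$ and satisfies the following for each component $D$ of $C-P$:
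\begin{enumerate}[label=\textup{(\roman*)}]
\item $N_C(D)$ is covered by at most two bags of $\WW$;
\item $C-D$ has at most two components.
\end{enumerate}
\end{lem}

\begin{proof}
By a theorem of Fraigniaud and Nisse~\cite{FN} (see~\cite[Lemma~7]{Grid}), $C$ has a tree-decomposition $(B_x:x\in V(T))$ whose bags are subsets of bags of $\WW$, such that for each edge $e$ of $T$ and each component of $T-e$, the union of the bags in that component induces a connected subgraph. In any tree-decomposition, a family of connected sets with no $q$ disjoint members is met by the union of at most $q-1$ bags~\cite[(8.7)]{RS}. Take the corresponding nodes of $T$, together with one node whose bag is non-empty. Root $T$ and close this set under lowest common ancestors. The resulting set $Y$ has fewer than $2q$ nodes, and each component of $T-Y$ has at most two neighbours in $Y$. Let $P=\bigcup_{y\in Y}B_y$.

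The nodes whose bags meet $D$ lie in one component $T'$ of $T-Y$. Each vertex of $N_C(D)$ lies in $P$ and in a bag of $T'$, and hence in $B_y$ for a neighbour $y$ of $T'$. This proves~(i). For each such $y$, the bags on the same side as $y$ of the edge from $y$ to $T'$ induce a connected subgraph that contains $B_y$ and avoids $D$. Every component of $C-D$ meets $N_C(D)$, so (ii) follows.
\end{proof}

\subsection{Partitions}

An \defn{$H$-partition} of $G$ is a partition of $V(G)$ into possibly empty parts indexed by $V(H)$, in which adjacent parts have adjacent indices. Its \defn{width} is the size of a largest part. It is a \defn{$c$-tree-partition} if $\tw(H)\leq c$. Let $\tpw_c(G)$ be the least width of a $c$-tree-partition of $G$. Having an $H$-partition of width at most $m$ is the same as being contained in $H\boxtimes K_m$. So $\utw(\GG)\leq c$ exactly when $\tpw_c$ is bounded on $\GG$ by a function of treewidth.

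Our partitions are built from the top down, as in~\cite{ISW,Grid}. Each component of $G$ is a \defn{region}. In each region $C$ we choose a non-empty set $P_C$. The components of $C-P_C$ are again regions, called the \defn{children} of $C$. The regions form a rooted forest, and the sets $P_C$ partition $V(G)$. Each vertex of $N_G(C)$ lies in $P_A$ for some proper ancestor $A$ of $C$. Say that $C$ \defn{sees} $A$ if $N_G(C)$ meets $P_A$.

\begin{lem}\label{Regions}
If every region sees at most $c$ regions, then the sets $P_C$ form a $c$-tree-partition.
\end{lem}

\begin{proof}
Let $H$ have the regions as vertices, with $A$ and $C$ adjacent when $P_A$ and $P_C$ are adjacent. Give each region $C$ the bag consisting of $C$ and the regions that it sees. For each edge of $H$, one end sees the other. If $C$ sees $A$, then so does every region strictly between them. After joining the trees of the forest, we have a tree-decomposition of $H$ with bags of size at most $c+1$.
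\end{proof}

\section{Obstructions}\label{Obstructions}

This section proves the main theorem. We first name the pieces of $O_{w,n}$. If $w=1u$, the added dominant vertex is the \defn{root}. If $w=2u$, the initial path is the \defn{spine}. In both cases, the copies of $O_{u,n}$ are the \defn{petals}. Note that $O_{w,n}$ is connected when $w$ is non-empty, and that $O_{w,n}$ is contained in $O_{w,m}$ when $n\leq m$.

\begin{thm}\label{Characterisation}
For every minor-closed class $\GG$ and every $c\in\NN_0$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\utw(\GG)\leq c$;
\item $\tpw_c$ is bounded on the graphs in $\GG$ of treewidth at most $c+1$;
\item for some $n\in\NN$, no graph $O_{w,n}$ with $\wt w=c+2$ belongs to $\GG$;
\item for some $\kappa\in\NN$, every $G\in\GG$ satisfies $\tpw_c(G)\leq\kappa(\tw(G)+1)$.
\end{enumerate}
In particular, \eqref{Formula} holds.
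\end{thm}

\begin{proof}
Clearly (d) implies (a), and (a) implies (b). By Lemma~\ref{Rainbow} below, if $\wt w=c+2$ then $\tw(O_{w,2\ell})=c+1$ and $\tpw_c(O_{w,2\ell})>\ell$. So (b) implies (c). Lemma~\ref{Main} below, applied to an optimal tree-decomposition, shows that (c) implies (d). Since there are finitely many words of each weight, (c) fails exactly when some word $w$ of weight $c+2$ has $O_{w,n}\in\GG$ for all $n$. Together with $O_{1,n}=K_1\in\GG$, this gives~\eqref{Formula}.
\end{proof}

\begin{lem}\label{Main}
For all $c\in\NN_0$ and $n\in\NN$ there is $\kappa\in\NN$ with the following property. Let $G$ be a graph that has no $O_{w,n}$-minor with $\wt w=c+2$, and let $\WW$ be a tree-decomposition of $G$. Then $G$ has a $c$-tree-partition in which each part is covered by at most $\kappa$ bags of $\WW$.
\end{lem}

The idea is that an obstruction attached to $j$ earlier parts should have weight less than $c+2-j$. The sets that could violate this condition at the next step are called critical. We show that many disjoint critical sets would violate it already, so that Lemma~\ref{Hitting} can meet them all with a single part. This takes three lemmas. The first is a Ramsey-type statement; for $w=1^h$ it appears in~\cite[Lemma~3.1]{DLW}.

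\begin{lem}\label{Ramsey}
For every non-empty word $w$ and all $n,r\in\NN$, there is $m\geq n$ such that for every $r$-colouring of the vertices of $O_{w,m}$, there is a colour $\gamma$ and a model of $O_{w,n}$ in $O_{w,m}$ in which every branch set contains a vertex of colour $\gamma$.
\end{lem}

\begin{proof}
We use induction on the length of $w$. The case $w=1$ is trivial. If $w=2$, take $m=r(n+1)$, find $n+1$ vertices of one colour, and cut the path into $n+1$ subpaths, each containing one of them.

Now let $w\in\{1u,2u\}$ with $u$ non-empty. Choose $m\geq r(n+2)$ at least as large as the number given by induction for $u,n,r$. In each petal fix a model of $O_{u,n}$ as in the statement, and give the petal the corresponding colour.

If $w=1u$, take $n+1$ petals of one colour. Add one of them to the branch set of the root, and use the fixed models in the other $n$.

If $w=2u$, give each spine edge a colour shared by $n+2$ of its petals. Choose $n$ spine edges of one colour $\gamma$. Deleting them from the spine leaves $n+1$ subpaths, which will represent the new spine vertices. At each chosen edge, use the fixed models in $n$ petals of colour $\gamma$, and add one further petal of colour $\gamma$ to each of the two incident subpaths.
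\end{proof}

For the next two lemmas, $C$ is a connected set in a graph $G$, and $\RR$ is a collection of subsets of $V(G)\setminus C$. A model is \defn{attached} to a collection of sets if each of its branch sets is adjacent to each set in the collection. A model in $C$ remains attached to $\RR$ when its branch sets are enlarged within $C$.

For a non-empty word $u$, a \defn{$(u,n)$-link} is a model of $K_2\oplus(n+2)O_{u,n}$ in $C$ that is attached to $\RR$. The two branch sets representing $K_2$ are its \defn{poles}, and the $n+2$ models of $O_{u,n}$ are its \defn{petals}. The following lemma extends an argument of Norin et al.~\cite[Section~3]{NSSW} for $u=1$.

\begin{lem}\label{Links}
If $C$ contains $\lambda(n)$ disjoint $(u,n)$-links, then $C$ contains a model of $O_{11u,n}$ or of $O_{2u,n}$ attached to $\RR$.
\end{lem}

\begin{proof}
By (F1), we may assume that the branch sets of the links cover $C$. Contracting each link to a vertex gives a connected graph $Q$ on $\lambda(n)$ vertices.

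We first give a sufficient condition for the first outcome. Suppose that $X_1,\dots,X_n$ are branch sets of $n$ different links, that $Z\subseteq C$ avoids these links, and that
\begin{equation}\label{Star}
Z\cup X_1\cup\dots\cup X_n\text{ is connected.}
\end{equation}
Name the poles of the $i$th link $A_i$ and $B_i$ so that $B_i\neq X_i$. Then $B_i$, together with $n$ petals that avoid $X_i$, is a model of $O_{1u,n}$. The set $Z\cup\bigcup_i(X_i\cup A_i)$ is connected, and is adjacent to every branch set of these $n$ models and to every member of $\RR$. This gives the required model of $O_{11u,n}$.

If $Q$ has a vertex of degree at least $n$, then \eqref{Star} holds with $Z$ the vertex-set of the corresponding link. So by (F2), we may assume that $Q$ has a path of links $L_0,\dots,L_{2n+1}$. Fix an edge of $G$ between each two consecutive links. For $i\in[2n]$, let $X_i$ and $Y_i$ be the branch sets of $L_i$ incident with the edges to $L_{i-1}$ and $L_{i+1}$ respectively. If $X_i=Y_i$ for $n$ values of $i$, then \eqref{Star} holds for these $n$ branch sets, with $Z$ the union of all other links on the path.

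Otherwise there are indices $i_1<\dots<i_n$ at which $X_i\neq Y_i$. For each such $i$, name the poles $A_i$ and $B_i$ so that $X_i\neq B_i$ and $Y_i\neq A_i$. Then $A'_i=A_i\cup X_i$ and $B'_i=B_i\cup Y_i$ are connected and adjacent. Both are adjacent to every branch set of $n$ petals of $L_i$ that avoid $X_i\cup Y_i$. These petals, together with the spine branch sets
\[
A'_{i_1},\qquad B'_{i_r}\cup\bigcup_{i_r<j<i_{r+1}}L_j\ \cup A'_{i_{r+1}}\quad(1\leq r<n),\qquad B'_{i_n},
\]
form a model of $O_{2u,n}$ attached to $\RR$.
\end{proof}

A connected set $F\subseteq C$ is \defn{$(\RR,w,m)$-critical} in $C$ if, for some component $R$ of $C-F$, the set $F$ contains a model of $O_{w,m}$ attached to $\RR\cup\{R\}$. Note that $R$ depends on $F$, and may contain other critical sets. The next lemma is the key step.

\begin{lem}\label{Critical}
For all $h,n\in\NN$ there are $m,q\in\NN$, depending only on $h$ and $n$, such that the following holds for every word $w$ of weight $h$. If $C$ has $q$ disjoint $(\RR,w,m)$-critical sets, then $C$ contains a model of $O_{w',n}$ attached to $\RR$, for some word $w'$ of weight $h+1$.
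\end{lem}

\begin{proof}
Increasing $m$ or $q$ strengthens the hypothesis, so we may choose them separately for each $w$. Let $F_1,\dots,F_q$ be disjoint critical sets. Let $R_i$ be the component of $C-F_i$, and $M_i$ the model in $F_i$, given by the definition. For $I\subseteq[q]$, an \defn{$I$-division} is a partition $(V_i:i\in I)$ of $C$ into connected sets with $F_i\subseteq V_i$. By (F1) there is a $[q]$-division. Let $Q$ be the connected graph on $[q]$ obtained by contracting its parts.

\textbf{Case 1.} $w=1$: Take $m=1$ and $q=\lambda(n)$. By (F2), $Q$ contains $K_{1,n}=O_{11,n}$ or the path $O_{2,n}$. Each $V_i$ is adjacent to every member of $\RR$, so we are done.

\textbf{Case 2.} $w=2u$: Take $m=(n+1)^2$ and $q=1$. Cutting the spine shows that $M_1$ includes $n+1$ disjoint models of $O_{w,n}$. The union of $R_1$ and one of these models is connected. It is adjacent to every member of $\RR$ and to every branch set of the other $n$ models. So we have a model of $O_{1w,n}$ attached to $\RR$.

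\textbf{Case 3.} $w=1u$ with $u$ non-empty: Put
\[
\lambda=\lambda(n),\qquad s=|V(O_{w,n})|,\qquad \Delta=\lambda+(2s+1)n,\qquad q=\lambda\Delta^2,
\]
and let $m$ be given by Lemma~\ref{Ramsey} for $w$, $n+3$ and $\Delta$ colours. Write `link' for `$(u,n)$-link'. Both $11u$ and $2u$ have weight $h+1$, so by Lemma~\ref{Links} we may assume that $C$ does not contain $\lambda$ disjoint links. We find links as follows.
\begin{quote}
$(\dagger)$ If $R\subseteq C$ is connected, and a model of $O_{w,n+3}$ in $C$ is attached to $\RR\cup\{R\}$, then the union of $R$ and the model contains a link.
\end{quote}
Indeed, one pole is the branch set of the root, and the other is the union of $R$ and one petal. The remaining $n+2$ petals contain models of $O_{u,n}$.

Given a division, call an index $i$ \defn{closed} if $R_i\subseteq V_i$, and \defn{open} otherwise. If $i$ is closed, then $V_i$ contains a link by $(\dagger)$. If $i$ is open, then for each branch set $X$ of $M_i$ we choose an \defn{exit path}: a path in $R_i$ that starts at a neighbour of $X$, and whose last vertex is its only vertex outside $V_i$. This is possible since $R_i$ is connected. The exit path avoids $F_i$, and ends in a part $V_j$ adjacent to $V_i$.

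We claim that $Q$ has a vertex of degree at least $\Delta$. Suppose not, and consider an open index $i$ of the $[q]$-division. Colour each branch set of $M_i$ by the index of the part in which its exit path ends. Fewer than $\Delta$ colours are used. By Lemma~\ref{Ramsey}, there is a neighbour $j$ of $i$ and a model of $O_{w,n+3}$ whose branch sets are unions of branch sets of $M_i$, each including one of colour $j$. Apply $(\dagger)$ with $R$ the union of $V_j$ and the exit paths from $M_i$ that end in $V_j$. We obtain a link in $V_i\cup V_j$. Thus for every $i$, open or closed, there is a link within the parts indexed by $i$ and its neighbours. At most $\Delta^2$ vertices of $Q$ lie within distance~$2$ of any given vertex, so $Q$ has $\lambda$ vertices at pairwise distance at least~$3$. These give $\lambda$ disjoint links, a contradiction.

So let $I$ be a set of $\Delta$ neighbours of a vertex $z$ of $Q$. By (F1), enlarge the parts indexed by $I\cup\{z\}$ to an $(I\cup\{z\})$-division. From now on, parts, open indices and exit paths refer to this new division. Each $V_i$ with $i\in I$ is still adjacent to $V_z$. Fewer than $\lambda$ indices are closed, so at least $(2s+1)n$ indices in $I$ are open.

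For each open $i\in I$, let $M'_i$ be a model of $O_{w,n}$ consisting of $s$ branch sets of $M_i$. Form a digraph on these indices, with an arc from $i$ to $j$ if the exit path of some branch set of $M'_i$ ends in $V_j$. All out-degrees are at most $s$, so the underlying graph is $2s$-degenerate. Hence it has an independent set $J$ of size $n$.

Let $Z$ be the union of $V_z$ and the parts $V_i$ with $i\in I\setminus J$. This set is connected, and is adjacent to every member of $\RR$ because it contains $F_z$. For $i\in J$, all the exit paths from $M'_i$ end in $Z$, and otherwise lie in $V_i\setminus F_i$. Adding these paths to $Z$ gives a connected set adjacent to every branch set of every $M'_i$ with $i\in J$. So we have a model of $O_{1w,n}$ attached to $\RR$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Main}]
Let $n_0=n$. For $j=0,\dots,c$, let $n_{j+1}$ and $q_j$ be the numbers $m$ and $q$ that Lemma~\ref{Critical} gives for $h=c+1-j$ and $n_j$. Put $q=6^c\max_jq_j$ and $\kappa=2q$.

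We choose each part $P_C$ using Lemma~\ref{Hitting}. Let $A$ be a proper ancestor of a region $C$, and let $A'$ be the child of $A$ that contains $C$. The components of $A-A'$ are the \defn{anchors} of $C$ at $A$. By Lemma~\ref{Hitting}(ii), there are at most two of them. Since $N_A(A')\subseteq P_A\subseteq A\setminus A'$, the region $C$ sees $A$ exactly when it is adjacent to an anchor at $A$. A \defn{selection} for $C$ is a possibly empty set of anchors of $C$, each adjacent to $C$, and no two at the same ancestor. We ensure that every region $C$ has the following property.
\begin{quote}
$(\ast)$ For every selection $\RR$ of size $j\leq c+1$, and every word $w$ of weight $c+2-j$, no model of $O_{w,n_j}$ in $C$ is attached to $\RR$.
\end{quote}
For a component of $G$ the only selection is empty, and $(\ast)$ is our hypothesis.

Suppose that $C$ satisfies $(\ast)$. If $C$ saw $c+1$ regions, then $C$ itself would be a model of $K_1=O_{1,n_{c+1}}$ attached to a selection of size $c+1$. So $C$ sees at most $c$ regions. Hence it has at most $3^c$ selections, each of size at most $c$.

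Let $\FF$ consist of all $(\RR,w,n_{j+1})$-critical sets in $C$, where $\RR$ ranges over the selections, $j=|\RR|$, and $w$ ranges over the words of weight $c+1-j$. There are at most $2^c$ such words for each $\RR$. By $(\ast)$ and Lemma~\ref{Critical}, no pair $(\RR,w)$ contributes $q_j$ disjoint sets. So $\FF$ has no $q$ disjoint members. Let $P_C$ be the set given by Lemma~\ref{Hitting}. It is covered by at most $\kappa$ bags.

It remains to check $(\ast)$ for a child $D$ of $C$. A selection for $D$ with no anchor at $C$ is also a selection for $C$, and the condition is inherited. Any other selection has the form $\RR\cup\{R\}$, where $\RR$ is a selection for $C$, of size $j$ say, and $R$ is a component of $C-D$. If $(\ast)$ failed for this selection and a word $w$, then $w$ would have weight $c+1-j$, and $D$ would be $(\RR,w,n_{j+1})$-critical in $C$. Then $D\in\FF$, which is impossible because $D$ avoids $P_C$.

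So every region sees at most $c$ regions, and Lemma~\ref{Regions} completes the proof.
\end{proof}

\section{Lower Bounds}\label{LowerBounds}

The first lemma of this section is the standard argument of~\cite{NSSW,UTW}. Given a partition, call a clique \defn{rainbow} if its vertices lie in distinct parts.

\begin{lem}\label{Rainbow}
Let $w$ be a non-empty word, and let $\ell,n\in\NN$ with $n\geq2\ell$. Then $\tw(O_{w,n})=\wt w-1$, and every partition of $O_{w,n}$ of width at most $\ell$ has a rainbow clique of size $\wt w$. In particular, $\tpw_c(O_{w,n})>\ell$ whenever $c\leq\wt w-2$.
\end{lem}

\begin{proof}
We use induction, starting from the null graph, which has treewidth $-1$. A dominant vertex increases treewidth by $1$, and $O_{2u,n}$ consists of copies of $K_2\oplus nO_{u,n}$ glued at single vertices. This gives the treewidth.

If $w=1u$, let $K$ consist of the root. If $w=2u$, then the spine has more than $\ell$ vertices, so we may let $K$ consist of two consecutive spine vertices in distinct parts. The parts that meet $K$ contain fewer than $2\ell$ other vertices. So they avoid one of the $n$ petals complete to $K$. By induction, this petal has a rainbow clique of size $\wt u$, to which we add $K$.
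\end{proof}

The second lemma adapts the construction that Campbell et al.~\cite{UTW} used for $K_t$-topological-minor-free graphs.

\begin{lem}\label{TopoLower}
Let $X$ be a graph of minimum degree at least $4$, and let $w$ be a non-empty word such that $X$ is not a minor of $O_{w,n}$ for any $n$. Then the class of $X$-topological-minor-free graphs has underlying treewidth at least $\wt w+1$.
\end{lem}

\begin{proof}
Let $m=\wt w$ and $\ell\in\NN$. Obtain $G$ from $O_{w,2\ell}$ by adding a long path for each $m$-clique $K$. Divide this path into \defn{blocks} of $m$ consecutive vertices, and join each block to $K$ by a perfect matching. Using bags that consist of $K$ and two consecutive path vertices, we see that $\tw(G)\leq m+1$.

Suppose that $G$ contains a subdivision of $X$. The new vertices have degree at most $3$, so none is a branch vertex. Each passage of the subdivision through a new path starts and ends in the corresponding clique, and can be replaced by an edge. This gives a subdivision of $X$ in $O_{w,2\ell}$, a contradiction.

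Now take an $H$-partition of $G$ of width at most $\ell$, and a rainbow $m$-clique $K$ in $O_{w,2\ell}$. If the path added for $K$ is long enough, then it has a subpath $P$ of $m\ell+2$ blocks that avoids the parts meeting $K$. The parts meeting the first block of $P$ contain at most $m\ell$ vertices, so some other block of $P$ avoids them. These two blocks give disjoint connected sets in $H$, each adjacent to the indices of all $m$ parts meeting $K$. The parts meeting $P$ connect the two sets. So $K_{m+2}$ is a minor of $H$, and $\tw(H)\geq m+1$. Since $\ell$ is arbitrary, the result follows.
\end{proof}

\section{Excluding a Minor}\label{Minors}

This section draws some consequences of Theorem~\ref{Characterisation}. For a single excluded minor, the theorem reads as follows.

\begin{cor}\label{Single}
Let $X$ be a graph with at least two vertices. Let $h$ be least such that, for some $n$, the graph $X$ is a minor of $O_{w,n}$ for every word $w$ of weight $h$. Then the class of $X$-minor-free graphs has underlying treewidth $h-2$, with a linear treewidth-binding function.
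\end{cor}

For large $n$, the graph $O_{w,n}$ contains $K_t$ if $\wt w=t$, and contains $K_{s,t}$ if $\wt w=s+2$. If $\wt w=2h-1$, then $w$ has at least $h$ letters, so $O_{w,n}$ contains $O_{1^h,n}$. These observations recover the upper bounds $t-2$, $s$ and $2h-3$ from~\cite{UTW,ISW,DLW}. Here is a further example.

\begin{cor}
For $t\geq3$, the class of graphs with no cycle of length at least $t$ has underlying treewidth $\lceil\log_2t\rceil-1$.
\end{cor}

\begin{proof}
Words of weight at most $2$ give trees, so let $\wt w=h\geq3$ and $n\geq t$. If a letter of $w$ other than the first is $2$, then $O_{w,n}$ has a vertex complete to a path of length $n$, and hence has a cycle of length at least $t$. Otherwise $w$ is $1^h$ or $21^{h-2}$. A longest path in $O_{1^j,n}$ has $2^j-1$ vertices. So a longest cycle has length $1+(2^{h-1}-1)$ in the first case, and $2+2(2^{h-2}-1)$ in the second. Both equal $2^{h-1}$. Now apply Corollary~\ref{Single} to the $t$-cycle.
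\end{proof}

The \defn{clustered chromatic number} $\chi_\star(\GG)$ is the least number of colours with which the graphs in $\GG$ can be vertex-coloured so that their monochromatic components have bounded size. Norin, Scott and Wood~\cite{NSW} determined it for minor-closed classes of bounded treedepth. Together with~\eqref{Formula}, the next result determines it for those of bounded treewidth.

\begin{cor}\label{Clustered}
Every minor-closed class $\GG$ satisfies $\chi_\star(\GG)\geq\utw(\GG)+1$, with equality if $\GG$ has bounded treewidth.
\end{cor}

\begin{proof}
Suppose that $O_{w,n}\in\GG$ for all $n$. Apply Lemma~\ref{Rainbow} to the partition into monochromatic components. The vertices of a rainbow clique have distinct colours, so $\chi_\star(\GG)\geq\wt w$. The inequality follows from~\eqref{Formula}. If $\GG$ has bounded treewidth, then its members have $H$-partitions of bounded width with $\tw(H)\leq\utw(\GG)$. A proper colouring of $H$ with $\tw(H)+1$ colours gives the reverse inequality.
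\end{proof}

We do not know whether equality holds for classes of unbounded treewidth. That statement would include the clustered Hadwiger theorem of Dujmovi\'c, Esperet, Morin and Wood~\cite{DEMW}. Since $\chi_\star(\GG)\leq2(\utw(\GG)+1)$ by~\cite{UTW}, formula~\eqref{Formula} always determines $\chi_\star(\GG)$ within a factor of~$2$.

Lemma~\ref{Main} allows any tree-decomposition. As in~\cite{ISW}, this gives a product theorem with no dependence on $\tw(G)$. A graph is \defn{apex} if deleting at most one vertex makes it planar.

\begin{cor}
For every minor-closed class $\GG$ that omits an apex graph, there is $m\in\NN$ such that each graph in $\GG$ is contained in $H\boxtimes P\boxtimes K_m$, where $P$ is a path and $\tw(H)\leq\utw(\GG)$.
\end{cor}

\begin{proof}
Dujmovi\'c, Morin and Wood~\cite{DMW} proved that, for some $b=b(\GG)$, each $G\in\GG$ has a tree-decomposition $\WW$ and a $P$-partition, with $P$ a path, such that each bag meets each part in at most $b$ vertices. Apply Lemma~\ref{Main} to $\WW$ with $c=\utw(\GG)$. Each part of the resulting partition meets each part of the $P$-partition in at most $m=\kappa b$ vertices.
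\end{proof}

\section{Excluding a Topological Minor}\label{Topological}

This section applies the top-down method to topological minors. Consider building a graph from the null graph in steps. Each step either adds a dominant vertex, or replaces the current graph by $d$ disjoint copies of itself. Let $\sigma(X)$ be the least number of steps needed, over all $d\in\NN$, to build a graph that contains $X$. Then
\begin{equation}\label{Sigma}
\sigma(X)\leq|V(X)|,\qquad\sigma(K_{s,t})\leq s+2,\qquad\sigma(O_{1^h,n})\leq2h-1.
\end{equation}
Campbell et al.~\cite{UTW} proved the next theorem with $|V(X)|$ in place of $\sigma(X)$. The counting argument at the end of the proof is theirs.

\begin{thm}\label{TopoUpper}
For every fixed graph $X$, every $X$-topological-minor-free graph $G$ of treewidth less than $k$ satisfies $\tpw_{\sigma(X)}(G)=O(k^2)$.
\end{thm}

\begin{proof}
Let $c=\sigma(X)$. There are $d\geq c^2$ and graphs $X_c,\dots,X_0$ such that $X_c$ is null, $X_0$ contains $X$, and $X_{j-1}$ is $\widehat{X_j}$ or $dX_j$ for each $j\in[c]$. For $B\subseteq V(G)$, let $K_B$ be the complete graph on $B$. A \defn{$(B,c+1)$-set} is a connected set $F$ with $B\subseteq N_G(F)$. For $0\leq j\leq c$, such a set $F$ is a \defn{$(B,j)$-set} if $G[F\cup B]$ contains a subdivision of $K_B\oplus X_j$ in which each vertex of $B$ represents itself.

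Fix a tree-decomposition of $G$ with bags of size at most $k$. In a region $C$, call a pair $(B,j)$ with $B\subseteq N_G(C)$ and $j\in[c+1]$ \defn{scarce} if $C$ does not contain $d$ disjoint $(B,j)$-sets. Let $\FF$ consist of the $(B,j)$-sets in $C$, over all scarce pairs. Choose $P_C$ by Lemma~\ref{Hitting}, with $q$ as small as possible. Proper descendants of $C$ avoid $P_C$, which gives the following.
\begin{quote}
$(\ddagger)$ If $B\subseteq N_G(C)$, $j\in[c+1]$, and some proper descendant of $C$ is a $(B,j)$-set, then $C$ contains $d$ disjoint $(B,j)$-sets.
\end{quote}

Suppose that a region $D$ sees $c+1$ regions $A_1\supsetneq\dots\supsetneq A_{c+1}$. Choose $v_j\in P_{A_j}\cap N_G(D)$. Let $C_j$ be the child of $A_j$ that contains $D$, and let $C_0=A_1$. Then $C_j$ is a proper descendant of $C_{j-1}$, we have $v_j\in C_{j-1}$, and $v_1,\dots,v_j\in N_G(C_j)$. For $0\leq j\leq c$, let
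\[
B_j=\{v_i : 1\leq i\leq j\text{ and }X_{i-1}=\widehat{X_i}\}.
\]
We show by downward induction that $C_j$ is a $(B_j,j)$-set for $j=c,\dots,0$.

Since $C_{c+1}$ is a $(B_c,c+1)$-set, $(\ddagger)$ gives $d$ disjoint such sets in $C_c$. Routing each edge of $K_{B_c}$ through a different one proves the case $j=c$. Now let $C_j$ be a $(B_j,j)$-set, where $j\in[c]$. If $X_{j-1}=\widehat{X_j}$, then $K_{B_j}\oplus X_j=K_{B_{j-1}}\oplus X_{j-1}$, and the same subdivision serves for $C_{j-1}$. Otherwise $B_j=B_{j-1}$, and $(\ddagger)$ gives $d$ disjoint $(B_j,j)$-sets in $C_{j-1}$. Together they yield a subdivision of $K_{B_{j-1}}\oplus dX_j$, as required.

The case $j=0$ says that $G$ contains a subdivision of $X_0$, a contradiction. So every region sees at most $c$ regions, and we have a $c$-tree-partition by Lemma~\ref{Regions}.

It remains to bound $|P_C|$. Let $S=N_G(C)$. By Lemma~\ref{Hitting}(i), $|S|\leq2ck$. By Mader's theorem~\cite{Mader}, there is $\gamma=\gamma(X)$ such that every $X$-topological-minor-free graph is $\gamma$-degenerate. Take $p$ disjoint members of $\FF$, each with an associated scarce pair. Starting from the edgeless graph on $S$, process these members in turn. When a member has pair $(B,j)$ and $B$ is not yet a clique, add one missing edge within $B$.

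The final graph is a topological minor of $G$, since each edge can be routed through the member that added it. So it has at most $\gamma|S|$ edges, and at most $2^\gamma|S|+1$ cliques, counting the empty one. Each member either adds an edge or has a clique as its set $B$, and each scarce pair occurs fewer than $d$ times. Hence
\[
p\leq\gamma|S|+(c+1)d\,(2^\gamma|S|+1)=O(k).
\]
Thus $q=O(k)$ and $|P_C|\leq2qk=O(k^2)$.
\end{proof}

\begin{thm}\label{TopoExact}
The following hold, with quadratic treewidth-binding functions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $t\geq s\geq4$, the class of $K_{s,t}$-topological-minor-free graphs has underlying treewidth $s+2$.
\item If $X$ is connected and has treedepth $h$, then the class of $X$-topological-minor-free graphs has underlying treewidth at most $2h-1$. Equality holds for $X=O_{1^h,3}$ when $h\geq5$.
\end{enumerate}
\end{thm}

\begin{proof}
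The upper bounds follow from Theorem~\ref{TopoUpper} and~\eqref{Sigma}. For the lower bounds we use Lemma~\ref{TopoLower}. The graph $K_{s,t}$ has minimum degree $s\geq4$. It is not a minor of any $O_{1^{s-1}2,n}$, by~\cite[Section~4]{UTW}, where this graph is called $G_{s,n}$. The graph $O_{1^h,3}$ has minimum degree $h-1\geq4$. It is not a minor of any $O_{2^{h-1},n}$, by~\cite[Section~2.3]{NSSW}. These two words have weights $s+1$ and $2h-2$.
\end{proof}

We do not know whether $O(k^2)$ can be replaced by $O(k)$ in Theorem~\ref{TopoUpper}.

\section{Monotone Classes}\label{Monotone}

This section shows that the implication from (a) to (d) in Theorem~\ref{Characterisation} has no analogue for monotone classes, whatever function replaces the linear one. We use the following result from~\cite{DO95}: if $G$ has treewidth less than $k$ and maximum degree at most $\Delta$, where $k,\Delta\in\NN$, then $\tpw_1(G)\leq24k\Delta$.

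\begin{thm}\label{Wild}
For every function $g\colon\NN\to\NN$ there is a monotone class of underlying treewidth~$3$ that contains, for each $k\geq3$, a graph $G_k$ with $\tw(G_k)<2k$ and $\tpw_3(G_k)>g(k)$.
\end{thm}

\begin{proof}
Let $\ell=\max\{g(k),k\}$ and $M=(3\ell+1)(\ell+1)$. Start with the vertex-set $U=\mathbb Z_k\times\{0,\dots,\ell\}$. Each $x=(i,j)$ with $j<\ell$ has two \defn{successors}, $x_0=(i,j+1)$ and $x_1=(i+1,j+1)$. For each such $x$, add the edges $xx_0$ and $xx_1$, and add a \defn{gadget} consisting of the following:
\begin{itemize}
\item a new path $p_0p_1\dots p_M$ complete to $\{x,x_0,x_1\}$;
\item for each $a\in[M]$, a set of $4\ell$ new vertices with neighbourhood $\{x,x_e,p_{a-1},p_a\}$, where $e=a\bmod2$. These vertices, and the edge $p_{a-1}p_a$, have \defn{type} $e$.
\end{itemize}
Call the resulting graph $G_k$, and let $\GG$ be the class of all graphs contained in some $G_k$.

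Take a bag for each two consecutive levels $\mathbb Z_k\times\{j,j+1\}$, and decompose the gadgets with bags of size $5$. This shows that $\tw(G_k)<2k$. A vertex $x$ together with its gadget contains $O_{121,k}$, so $\utw(\GG)\geq3$ by Lemma~\ref{Rainbow}.

Suppose that $G_k$ has a $3$-tree-partition of width at most $\ell$. We claim that each $x$ with successors shares a part with one of them. Suppose not. At most $3\ell$ vertices of its gadget path lie in the parts of $x$, $x_0$ and $x_1$, so some subpath on $\ell+1$ vertices avoids these parts. This subpath has an edge $p_{a-1}p_a$, of type $e$ say, whose ends lie in distinct parts. Then $\{x,x_e,p_{a-1},p_a\}$ is a rainbow clique. One of the $4\ell$ vertices added for $a$ lies in a fifth part, giving a rainbow $5$-clique. This is impossible, and the claim follows. Following successors from level $0$ to level $\ell$, we now find $\ell+1$ vertices in one part, a contradiction. Hence $\tpw_3(G_k)>g(k)$.

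It remains to show that if $G\subseteq G_k$ has treewidth $t$, then $\tpw_3(G)$ is bounded by a function of $t$ that does not depend on $k$. Only finitely many graphs arise with $k\leq t+1$, so assume that $k\geq t+2$. Adding isolated vertices, we may also assume that $U\subseteq V(G)$.

A \defn{piece} is a component of $G-U$. Each piece lies in the gadget of some $x$, and its neighbours belong to $\{x,x_0,x_1\}$. Call $x$ \defn{active} if some piece in its gadget has all three as neighbours. All other vertices of $U$, including those in the last level, are \defn{inactive}. Delete the pieces with no neighbours, and contract every other piece into one of its neighbours, choosing $x$ when possible. This gives a minor $J$ of $G$ with vertex-set $U$ and maximum degree at most $6$. In $J$, each active vertex is adjacent to both of its successors.

From any $(i,j)\in U$, an inactive vertex can be reached in at most $2t+2$ successor steps. Otherwise the vertices $(i+b,j+a+b)$ with $0\leq a,b\leq t+1$ exist and are active. They are distinct since $k\geq t+2$. So $J$ contains the $(t+2)\times(t+2)$ grid, which has treewidth greater than $t$, a contradiction.

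For each active $x$, let $x^+$ be the next vertex on a shortest successor sequence from $x$ to an inactive vertex. The edges $xx^+$ form a spanning forest of $J$. Each of its trees is rooted at an inactive vertex and has depth at most $2t+2$, and each vertex has at most two children. So each tree has fewer than $2^{2t+3}$ vertices. Contract these trees and apply the result of~\cite{DO95}. We obtain a $1$-tree-partition of $J$, of width bounded in terms of $t$, in which each active $x$ shares a part with $x^+$. Call its parts \defn{old}.

We extend this partition to each piece $D$, in the gadget of $x$ say. The set $N_G(D)$ lies within one old part or within two that are adjacent in $J$. Moreover, for some $e\in\{0,1\}$, the set $N_G(D)\cap\{x,x_e\}$ lies within a single old part. Indeed, if $D$ has three neighbours, then take $x_e=x^+$. Otherwise choose $e$ so that $x$ or $x_e$ is not a neighbour of $D$.

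Partition the gadget by pairing the ends of each path edge of type $1-e$ and leaving all other vertices as singletons. Restrict this partition to $D$. The parts arising from the path, together with the at most two old parts meeting $N_G(D)$, can be indexed by the join of a path with a clique of size at most $2$. This graph has treewidth at most $3$. A vertex of type $e$ has its neighbours within one old part and two consecutive path parts. A vertex of type $1-e$ has its neighbours within two old parts and one path part. So each remaining singleton is added on a clique of size at most $3$, and the treewidth stays at most $3$. Gluing along the old parts, over all pieces, gives the required $3$-tree-partition of $G$.
\end{proof}

\end{document}
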